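\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst,enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Comp}{\mathbf{CompCat}_{\Sigma,\Pi_{\mathrm{ext}},\mathrm{Id}}}
\newcommand{\Trb}{\mathbf{Trb}_\pi}
\newcommand{\QCat}{\mathbf{QCat}_{lcc}}
\newcommand{\Cxl}{\mathbf{Cxl}}
\newcommand{\LCC}{\mathcal{LCC}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
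\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}{\mathbf{ext}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Ty}{Ty}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the internal language theorem for locally cartesian closed $(\infty,1)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cherradi's theorem that $\pi$-tribes, and models of Martin-L\"of type theory with dependent sums, intensional identity types and extensional dependent products, have the same homotopy theory as locally cartesian closed quasicategories. We read the axioms of a $\pi$-tribe in an $\infty$-category, rigidify a single homotopy pullback by the Yoneda embedding, and conclude with a localization criterion that needs no path objects.
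\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Extensional type theory with dependent sums and products can be interpreted in every locally cartesian closed category \cite{Hof94}. When identity types are intensional, the contexts of a type theory carry a homotopy theory, and Kapulkin \cite{Kap17} showed that it is a locally cartesian closed $\infty$-category. Kapulkin and Lumsdaine \cite{KL18} conjectured that this construction identifies the two kinds of structure up to homotopy.

The version without dependent products is due to Kapulkin and Szumi{\l}o \cite{KS19} and, for contextual categories, to Nguyen and Uemura \cite{NU25}. Two proofs are known for the version with dependent products. Cherradi \cite{Che25} starts from the theorem of \cite{KS19} and compares several fibration categories of semi-cubical tribes, using the companion papers \cite{Che22,Che26a,Che26b}. The second proof, sketched in \cite{NU25} and completed by Petrowitsch \cite{Pet26}, treats contextual categories with slightly different rules. It goes through $\infty$-type theories and a coherence theorem based on Shulman's strict univalent universes. For type theory with universes, Maruyama \cite{Mar26} has a third method, which realizes whole diagrams of $\infty$-categories by strict models.

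We give a direct proof of Cherradi's theorem. It uses no cubical or simplicial enrichment of tribes, no fibration category or model category of type theories, and no univalent universes. It strictifies one object at a time, and it does not assume the case without dependent products.

\subsection*{Statement of the conjecture}

Let $\Trb$ be the category of $\pi$-tribes and $\pi$-closed morphisms \cite{Joy17}. Let $\Comp$ be the category of models of type theory and strict morphisms used in \cite{Che25}, which we recall in Definition~\ref{def:model}. Every model has an underlying $\pi$-tribe, and a $\pi$-tribe $T$ has an $\infty$-categorical localization $\Ho_\infty(T)$ at its homotopy equivalences. This is an object of the category $\QCat$ of locally cartesian closed quasicategories and locally cartesian closed functors. The weak equivalences of $\QCat$ are the categorical equivalences. Those of the other two categories are the morphisms that $\Ho_\infty$ takes to categorical equivalences.

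\begin{conjecture}[proved in \cite{Che25}]
The functors $\Comp\to\Trb\xrightarrow{\Ho_\infty}\QCat$ are DK-equivalences.
\end{conjecture}

A relative functor is a DK-equivalence exactly when it induces an equivalence of $\infty$-categorical localizations. Write $\LCC$ for the $\infty$-category of locally cartesian closed $\infty$-categories and functors, and $L$ for $\Ho_\infty$ regarded as a functor to $\LCC$. We shall show that $\LCC$ is the localization of each of the three categories above. Tribes, models and objects of $\LCC$ are small, and the categories they form live in a second universe.

\subsection*{Outline}

The proof has three ingredients.
\begin{itemize}
\item To show that $L$ is a localization, it is enough to realize each functor $C\to LA$ by a morphism $G\to A$ whose pullbacks exist and are preserved by $L$.
\item The axioms of a $\pi$-tribe make sense in an $\infty$-category. Ordinary $\pi$-tribes and locally cartesian closed $\infty$-categories are both examples, and so is the homotopy pullback $C\times_{LA}A$.
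\item Each such higher $\pi$-tribe is covered by an ordinary one, made of essentially representable simplicial presheaves. A cover $G$ of $C\times_{LA}A$ gives the required morphism. The composite $G\to A$ is automatically an ordinary morphism of $\pi$-tribes, because $A$ is an ordinary category.
\end{itemize}
\[
\begin{tikzcd}
G \ar[r] & C\times_{LA}A \ar[r]\ar[d] & A \ar[d,"\gamma"]\\
& C \ar[r] & LA
\end{tikzcd}
\]

Sections~\ref{sec:criterion}, \ref{sec:higher} and~\ref{sec:rigid} treat these three points. Section~\ref{sec:proof} deduces the conjecture for $\pi$-tribes, and then for strict models by splitting $G$ over $A$.

Several ideas are borrowed. The criterion is a variant of Cisinski's approximation theorem \cite[Theorem 7.6.15]{Cis19}. Tribes of essentially representable presheaves come from \cite{KS19} and, with dependent products, from \cite{Che22}. Placing strict models and $\infty$-categories in a common framework is the idea of \cite{NU25}, and it also appears in \cite{Mar26}. The pullback above plays the role of the gluing construction of \cite[Section 3]{Che25}. The splitting is a relative form of the local universes construction of Lumsdaine and Warren \cite{LW15}; see also \cite{Boc21}.

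\section{The localization criterion}\label{sec:criterion}

We call a functor $\Phi:\K\to\mathcal L$ of $\infty$-categories a \emph{localization} if it exhibits $\mathcal L$ as the localization of $\K$ at the maps that it inverts. A map $B\to A$ of $\K$ is \emph{$\Phi$-carrable} if its pullback along every map $A'\to A$ exists and is preserved by $\Phi$.

\begin{proposition}\label{criterion}
Suppose that $\K$ has a terminal object, preserved by $\Phi$. Suppose also that, for every $A\in\K$, every object of $\mathcal L_{/\Phi A}$ is equivalent to the image of a $\Phi$-carrable map $B\to A$. Then $\Phi$ is a localization.
\end{proposition}

\begin{proof}
Fix $C\in\mathcal L$. Let $E=\K\times_{\mathcal L}\mathcal L_{C/}$ be the $\infty$-category of pairs $(A,\ C\to\Phi A)$, and let $J\subset E$ be the full subcategory where $C\to\Phi A$ is invertible. For $e\in E$, put $J_{/e}=J\times_E E_{/e}$. By hypothesis, every $e$ receives a map $b\to e$ with $b\in J$ that admits pullbacks in $E$ along all maps.

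We show by induction on $n\geq-1$ that all the classifying spaces $|J_{/e}|$ are $n$-connected. For $n=-1$ this means nonempty, which we have just seen. Assume the claim for $n$, and take $b\to e$ as above. The comma category of $J_{/b}\to J_{/e}$ over an object $x$ is $J_{/b\times_e x}$. The functor $x\mapsto|J_{/b\times_e x}|$ is therefore the left Kan extension of the constant point on $J_{/b}$, and its colimit is $|J_{/b}|$. Consider the map
\[
|J_{/b}|\simeq\colim_{x\in J_{/e}}|J_{/b\times_e x}|\longrightarrow\colim_{x\in J_{/e}}\ast\simeq|J_{/e}|.
\]
It has $n$-connected fibres, because such maps form the left class of a factorization system on spaces and so are stable under colimits. Its source is contractible, since $J_{/b}$ has a terminal object. Hence $|J_{/e}|$ is $(n+1)$-connected.

Thus every $J_{/e}$ is weakly contractible. By Quillen's Theorem~A \cite[Theorem 4.1.3.1]{Lur09}, limits over $E$ can be computed over $J$. Taking for $e$ the terminal object of $E$ shows that $J$ is itself weakly contractible.

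Now let $X:\K\to\mathcal D$ invert the class $W$ of maps inverted by $\Phi$. Then $X$ inverts every map of $J$. So $\lim_E X\simeq\lim_J X$ exists, and its projection to the value of $X$ at any object of $J$ is an equivalence. As $C$ was arbitrary, the pointwise right Kan extension $\Phi_*X$ exists and the counit $\Phi^*\Phi_*X\to X$ is invertible. The functor
\[
\Phi^*:\Fun(\mathcal L,\mathcal D)\to\Fun_W(\K,\mathcal D)
\]
to the $\infty$-category of functors inverting $W$ therefore has a fully faithful right adjoint. It is conservative because $\Phi$ is essentially surjective, so it is an equivalence.
\end{proof}

\begin{remark}
Unlike the approximation theorem, this criterion does not ask that the maps of $\K$ admit factorizations. That requirement is what leads \cite{KS19,Che25} to enriched tribes. Deducing a localization from contractible categories of lifts is a standard method; compare \cite[Section 7.1]{Cis19} and \cite{Hin24}. The induction on connectivity is of a kind familiar from the comparison of hypersheaves on a site and on a basis.
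\end{remark}

\section{Higher \texorpdfstring{$\pi$}{pi}-tribes}\label{sec:higher}

Consider an $\infty$-category with a class of maps called \emph{fibrations}, which contains the equivalences and is closed under homotopy and composition. A map $u$ is \emph{anodyne} if every square with $u$ on the left and a fibration on the right has a diagonal filler. Anodyne maps are closed under retracts.

\begin{definition}
A small $\infty$-category with fibrations is a \emph{higher $\pi$-tribe} if it satisfies the following axioms.
\begin{enumerate}[label=(T\arabic*),leftmargin=*,itemsep=1pt]
\item There is a terminal object, and every map to it is a fibration.
\item Pullbacks of fibrations exist and are fibrations.
\item Every map factors as an anodyne map followed by a fibration.
\item Anodyne maps are stable under pullback along fibrations.
\item Fibrations $e\to a$ and $f:a\to b$ have an \emph{internal product}. This is a fibration $\Pi_fe\to b$ with a map $f^*\Pi_fe\to e$ over $a$ that induces an equivalence $\Map_{/b}(z,\Pi_fe)\simeq\Map_{/a}(f^*z,e)$ for every map $z\to b$.
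\item $\Pi_f$ takes anodyne maps between fibrations over $a$ to anodyne maps.
\end{enumerate}
A \emph{morphism} is a functor preserving fibrations, anodyne maps, the terminal object, pullbacks of fibrations and internal products.
\end{definition}

\begin{example}
For ordinary categories, these are Joyal's $\pi$-tribes and their $\pi$-closed morphisms. At the other extreme, a higher $\pi$-tribe in which every map is a fibration is just a locally cartesian closed $\infty$-category. Its anodyne maps are the equivalences, and the morphisms between two such objects are the locally cartesian closed functors. We always regard objects of $\LCC$ in this way.
\end{example}

We shall twice use the \emph{retract argument}. Suppose that $S$ is a class of anodyne maps closed under retracts, and that every map factors as a map in $S$ followed by a fibration. Then every anodyne map is a retract of its first factor, so it belongs to $S$.

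\begin{definition}\label{def:cover}
We consider four kinds of \emph{problems} $\xi$ in a higher $\pi$-tribe, each with a space $\Sol(\xi)$ of \emph{solutions}:
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item a map, and its factorizations as an anodyne map followed by a fibration;
\item a square from an anodyne map to a fibration, and its diagonal fillers;
\item an object, and the fibrations over it;
\item a fibration, and its sections.
\end{enumerate}
A morphism $q:Q\to P$ is a \emph{submersion} if $\Sol(\xi)\to\Sol(q\xi)$ is surjective on $\pi_0$ for every problem $\xi$ in $Q$ of kind (1) or (2). It is a \emph{cover} if this holds for all four kinds.
\end{definition}

These notions are modelled on the fibrations of \cite{KS19} and the trivial fibrations of \cite{KL18}. Both classes are closed under composition. In an object of $\LCC$, problems of kinds (1) and (2) have contractible spaces of solutions. Hence \emph{every morphism to an object of $\LCC$ is a submersion}.

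\begin{lemma}\label{pullback}
Let $q:Q\to P$ be a submersion and $P'\to P$ a morphism. The pullback of $\infty$-categories $Q'=Q\times_PP'$, with the componentwise fibrations, is a higher $\pi$-tribe. A functor from a higher $\pi$-tribe to $Q'$ is a morphism if and only if its two components are. The projection $Q'\to P'$ is a submersion, and it is a cover if $q$ is.
\end{lemma}

\begin{proof}
Mapping spaces in $Q'$ and its slices are pullbacks of mapping spaces. So the terminal object, pullbacks of fibrations and internal products exist and are computed componentwise.

Let $S$ be the class of maps whose two components are anodyne, and read Definition~\ref{def:cover} in $Q'$ with $S$ in place of the anodyne maps. For a problem with components $\xi$ in $Q$ and $\xi'$ in $P'$, the space of solutions is
\[
\Sol(\xi)\times_{\Sol(q\xi)}\Sol(\xi').
\]
Its projection to $\Sol(\xi')$ is surjective on $\pi_0$ in kinds (1) and (2), and in all kinds if $q$ is a cover. In kinds (1) and (2) the space $\Sol(\xi')$ is nonempty. Therefore the maps of $S$ are anodyne, and every map factors as a map of $S$ followed by a fibration. By the retract argument, $S$ is the class of all anodyne maps. Axioms (T4) and (T6) now hold componentwise, and the remaining assertions follow.
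\end{proof}

In particular, $\LCC$ has pullbacks, computed on the underlying $\infty$-categories.

An ordinary tribe $T$ is a fibration category whose weak equivalences are the homotopy equivalences, and its trivial fibrations have sections \cite[Section 2]{KS19}. Write $T(a)$ for the tribe of fibrations over $a$, and $\gamma:T\to LT$ for the localization functor. We recall the result that makes $\Ho_\infty$ take values in $\QCat$.

\begin{theorem}[{\cite{Kap17}; \cite[7.5.6, 7.6.13, 7.6.16]{Cis19}}]\label{known}
For a $\pi$-tribe $T$, the $\infty$-category $LT$ is locally cartesian closed, and $\gamma$ preserves the terminal object, pullbacks of fibrations and internal products. For every object $a$, it induces an equivalence $L(T(a))\simeq(LT)_{/\gamma a}$. Morphisms of $\pi$-tribes induce locally cartesian closed functors.
\end{theorem}

The internal products of $LT$ are obtained by localizing the adjunctions $f^*\dashv\Pi_f$ between the tribes $T(a)$ \cite[Proposition 7.1.14]{Cis19}, which is why $\gamma$ and the induced functors preserve them.

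\begin{lemma}\label{recognition}
Let $T$ be a $\pi$-tribe.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item The functor $\gamma:T\to LT$ is a cover.
\item Every cover $q:T\to C$ with $C\in\LCC$ induces an equivalence $LT\simeq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem~\ref{known}, $\gamma$ is a morphism, hence a submersion, and it lifts solutions of kind (3). Every map of $\Ho(T(a))$ is a fraction $gw^{-1}$ with $w$ a trivial fibration \cite{Bro73}. Since $w$ has a section, $T(a)\to\Ho(T(a))$ is full. Applied to maps out of the terminal object, this gives kind (4).

(ii) Fibrations are $q$-carrable, so $q$ is a localization by kind (3) and Proposition~\ref{criterion}. It inverts anodyne maps, hence homotopy equivalences. It remains to see that a map $f$ inverted by $q$ is invertible in $\Ho(T)$. Write $f=pu$ with $u$ anodyne and $p$ a fibration. By kind (4), the inverse of $qp$ lifts to a section $s$ of $p$. Thus every map inverted by $q$ has a right inverse in $\Ho(T)$. This applies to $s$, which also has the left inverse $p$. So $s$, $p$ and $f$ are invertible in $\Ho(T)$.
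\end{proof}

\section{The rigidification of a higher tribe}\label{sec:rigid}

\begin{theorem}\label{rigid}
Every higher $\pi$-tribe $P$ admits a cover $q:G\to P$ by an ordinary $\pi$-tribe.
\end{theorem}

\begin{proof}
Choose a small simplicial category presenting $P$, and let $\M$ be the category of simplicial presheaves on it, with the injective model structure. This is a simplicial model category that presents the $\infty$-category $\PSh(P)$ of presheaves of spaces \cite[A.3.3.2, 4.2.4.4]{Lur09}. It is right proper and locally cartesian closed, and its cofibrations are the monomorphisms. Let $\lambda:\M\to\PSh(P)$ be the localization functor, and identify $P$ with the representable presheaves.

Let $G_0\subset\M$ be the full subcategory of fibrant objects $X$ with $\lambda X\in P$, and let $q:G_0\to P$ be the restriction of $\lambda$. A map $f$ of $G_0$ is declared a fibration if it is a fibration in $\M$ and $qf$ is a fibration in $P$.

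\emph{Limits and internal products.} The functor $\lambda$ preserves the terminal object and pullbacks of fibrations. If $f$ is a fibration between fibrant objects of $\M$, then $f^*$ preserves monomorphisms and weak equivalences, so $f^*\dashv\Pi_f$ is a Quillen adjunction. Hence $\Pi_f$ takes fibrations to fibrations and $\lambda$ preserves these internal products. The Yoneda embedding of $P$ also preserves limits and internal products. For the latter, both sides of the equivalence in (T5) take colimits of presheaves $z$ to limits, so it suffices to test on representable $z$. It follows that $G_0$ satisfies (T1), (T2) and (T5), and that $q$ preserves this structure.

\emph{Lifting solutions.} We use two standard properties of $\M$.
\begin{enumerate}[label=(\alph*)]
\item If $f:X\to Y$ has fibrant codomain, every factorization of $\lambda f$ is equivalent to the image of a factorization of $f$ as a monomorphism followed by a fibration.
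\item Given a square in $\M$ from a monomorphism $U\to V$ to a fibration $X\to Y$ between fibrant objects, every filler of its image in $\PSh(P)$ is homotopic to the image of a filler in $\M$.
\end{enumerate}
For (a), recall that $\M_{/Y}$ presents $\PSh(P)_{/\lambda Y}$. Represent the middle object by a fibration $Z\to Y$ and the first map by a map $X\to Z$ over $Y$. Then factor the latter as a monomorphism followed by a trivial fibration. For (b), the Kan fibration of simplicial hom-sets
\[
\M(V,X)\to\M(U,X)\times_{\M(U,Y)}\M(V,Y)
\]
models the corresponding map of mapping spaces. Its fibre over the square is thus the space of fillers in $\PSh(P)$, and the vertices of this fibre are the fillers in $\M$.

Let $S$ be the class of monomorphisms $u$ of $G_0$ such that $qu$ is anodyne. By (b), these maps are anodyne. With $S$ in place of the anodyne maps, (a) and (b) say that $q$ lifts solutions of kinds (1) and (2). Taking $X=\varnothing$ in (a) and $U=\varnothing$ in (b) gives kinds (3) and (4).

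\emph{Conclusion.} Let $G\subset G_0$ be a small full subcategory containing the terminal object and closed under chosen pullbacks of fibrations and internal products. We also ask that it contain a lift, chosen as above, of each component of $\Sol(q\xi)$, for every problem $\xi$ in $G$ of kind (1) or (3). Such a subcategory is built in countably many steps, since $P$ is small and $\M$ is locally small.

Then $G$ satisfies (T3), and by the retract argument its anodyne maps are exactly its maps in $S$. Pullback functors and the right adjoints $\Pi_f$ preserve monomorphisms, so (T4) and (T6) follow from the same axioms in $P$. Thus $G$ is a $\pi$-tribe and $q:G\to P$ is a cover.
\end{proof}

\begin{corollary}\label{realize}
Let $A$ be a $\pi$-tribe and $C\to LA$ a map of $\LCC$. There is a morphism of $\pi$-tribes $F:G\to A$, which is a submersion and an isofibration, such that $LG\simeq C$ over $LA$. Moreover, $F$ is $L$-carrable in $\Trb$, and its pullbacks are computed in the category of categories.
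\end{corollary}

\begin{proof}
The map $C\to LA$ is a submersion and $\gamma:A\to LA$ is a cover. By Lemma~\ref{pullback}, $P=C\times_{LA}A$ is a higher $\pi$-tribe, $P\to A$ is a submersion and $P\to C$ is a cover. Choose a cover $G\to P$ by Theorem~\ref{rigid}. The composite $F:G\to A$ is a submersion between ordinary $\pi$-tribes. Replacing $G$ by the equivalent category of triples $(g,a,Fg\cong a)$, we may assume that $F$ is an isofibration. The composite $G\to C$ is a cover, so Lemma~\ref{recognition} gives $LG\simeq C$ over $LA$.

Let $A'\to A$ be a morphism of $\pi$-tribes. As $F$ is an isofibration, the strict pullback $G'=G\times_AA'$ is also the pullback of $\infty$-categories. By Lemma~\ref{pullback}, it is a pullback in $\Trb$. Now consider
\[
G'\longrightarrow P\times_AA'\simeq C\times_{LA}A'\longrightarrow C\times_{LA}LA'.
\]
The first map is a base change of the cover $G\to P$, and the second is a base change of the cover $A'\to LA'$. So the composite is a cover, and Lemma~\ref{recognition} shows that the induced map $LG'\to C\times_{LA}LA'\simeq LG\times_{LA}LA'$ is an equivalence.
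\end{proof}

\section{Proof of the conjecture}\label{sec:proof}

\subsection{The case of \texorpdfstring{$\pi$}{pi}-tribes}

\begin{theorem}\label{tribes}
The functors $L:\Trb\to\LCC$ and $\QCat\to\LCC$ are localizations. Consequently, $\Ho_\infty:\Trb\to\QCat$ is a DK-equivalence.
\end{theorem}

\begin{proof}
Both functors preserve the terminal object, and we apply Proposition~\ref{criterion}. For the first, the remaining hypothesis is Corollary~\ref{realize}. For the second, factor a locally cartesian closed functor as a categorical equivalence followed by an isofibration. Strict pullbacks of an isofibration are homotopy pullbacks, so by Lemma~\ref{pullback} they are pullbacks in both $\QCat$ and $\LCC$.
\end{proof}

\subsection{Models of type theory}

Morphisms of models preserve the type formers on the nose, so they require a further argument. We first spell out the definition used in \cite{Che25}. Strict stability presupposes a splitting, and we count the splitting and the empty context as part of the structure.

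A split full comprehension category amounts to a category with a terminal object $1$, a presheaf $\Ty$ of types, a \emph{projection} $\Gamma.\sigma\to\Gamma$ for each $\sigma\in\Ty(\Gamma)$, and functorial pullback squares exhibiting $\Delta.f^*\sigma$ as the pullback of $\Gamma.\sigma$ along $f:\Delta\to\Gamma$. We omit weakenings from the notation. An \emph{eliminator} for a map $j:\Delta\to\Delta'$ assigns to each $\rho\in\Ty(\Delta')$ and each map $d:\Delta\to\Delta'.\rho$ over $j$ a section $s$ of the projection of $\rho$ with $sj=d$.

\begin{definition}\label{def:model}
A \emph{type structure} on a category is a split full comprehension structure together with the following operations, for $\sigma\in\Ty(\Gamma)$ and $\tau\in\Ty(\Gamma.\sigma)$, all strictly stable under substitution in $\Gamma$:
\begin{itemize}[itemsep=1pt]
\item a type $\Sigma(\sigma,\tau)$, a pairing map $\Gamma.\sigma.\tau\to\Gamma.\Sigma(\sigma,\tau)$ over $\Gamma$, and an eliminator for the pairing;
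\item a type $\Id_\sigma$ over $\Gamma.\sigma.\sigma$, a map $r:\Gamma.\sigma\to P\sigma:=\Gamma.\sigma.\sigma.\Id_\sigma$ over the diagonal, and an eliminator for $r$;
\item a type $\Pi(\sigma,\tau)$ with an evaluation map making it the internal product of $\tau$ along $\sigma$ (this expresses the $\beta$- and $\eta$-rules);
\item a map $\ext:\Pi_\sigma(P\tau)\to P\Pi(\sigma,\tau)$, compatible with the endpoints, such that $\ext\circ\Pi_\sigma(r)=r$.
\end{itemize}
Here $\Pi_\sigma(P\tau)$ is the context of two functions and a pointwise homotopy between them. A \emph{strict morphism} is a functor with a map of presheaves of types that preserves all of this structure strictly. A \emph{model} is a small category with a type structure in which every object is isomorphic to some $1.\sigma_1.\cdots.\sigma_n$. Models and strict morphisms form the category $\Comp$.
\end{definition}

Other conventions for sums are treated in Remark~\ref{variants}. The fibrations of a model are the maps isomorphic to finite composites of projections. With these, a model is a tribe, the pairings and the maps $r$ are anodyne, and strict morphisms are morphisms of tribes \cite{GG08}, \cite[Section 9]{KS19}.

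We use three elementary facts about tribes \cite{Joy17}, \cite[Section 3]{Shu15}, \cite[Section 2]{KS19}. Anodyne maps between fibrations over a base are stable under change of that base. If $w$ and $wu$ are anodyne, then so is $u$. Finally, $u:x\to y$ is anodyne if and only if it is a strong deformation retract: for a path object $r:y\to Py$, there are $v$ with $vu=\id$ and a homotopy $h$ from $uv$ to $\id$ with $hu=ru$.

Part (ii) of the next lemma is known (see \cite[Section 1]{Che25} and \cite{Joy17}), and we include the argument.

\begin{lemma}\label{models}
Let $A$ be a model.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If $A$ has at least one type, every map of $A$ factors as an anodyne map followed by a single projection.
\item $A$ is a $\pi$-tribe, and strict morphisms are morphisms of $\pi$-tribes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There is a closed type $\alpha$, hence a closed type $\beta=\Pi(\alpha,\alpha)$ with a term $t$. Given $f:x\to y$, factor $(f,t):x\to y.\beta$ as an anodyne map followed by a fibration. This factors $f$ through a composite of at least one projection, which pairing maps collapse to a single projection.

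(ii) Internal products of fibrations are obtained by iterating $\Pi$-types, so strict morphisms preserve them. It suffices to check (T6) for the projection of a type $\sigma$. Let $u:x\to y$ be an anodyne map between fibrations over $\Gamma.\sigma$. If $y=\Gamma.\sigma.\tau$, choose a strong deformation retraction $(v,h)$ over $\Gamma.\sigma$. Then $(\Pi_\sigma v,\ \ext\circ\Pi_\sigma h)$ is one for $\Pi_\sigma u$. In general, (i) gives an anodyne map $w:y\to\Gamma.\sigma.\tau$ over $\Gamma.\sigma$. Both $\Pi_\sigma w$ and $\Pi_\sigma(wu)$ are anodyne, so $\Pi_\sigma u$ is too.
\end{proof}

\subsection{Splitting a tribe over a model}

\begin{lemma}\label{split}
Let $A$ be a model and $F:G\to A$ a morphism of $\pi$-tribes that is a submersion and an isofibration. Then $G$ has a type structure for which projections are fibrations, $F$ is strict, and the following holds.
\begin{itemize}
\item[$(*)$] Given a fibration $E\to\Gamma$ in $G$, a type $\alpha\in\Ty(F\Gamma)$ and an isomorphism $\theta:FE\cong F\Gamma.\alpha$ over $F\Gamma$, there are a type $\sigma\in\Ty(\Gamma)$ with $F\sigma=\alpha$ and an isomorphism $E\cong\Gamma.\sigma$ over $\Gamma$ lifting $\theta$.
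\end{itemize}
\end{lemma}

\begin{proof}
\emph{Types.} A \emph{local universe} is a fibration $p:E\to V$ of $G$ with a type $\alpha\in\Ty(FV)$ whose projection is $Fp$. A type $\sigma$ over $\Gamma$ is a local universe together with a map $v:\Gamma\to V$. Substitution is precomposition, and $F\sigma=(Fv)^*\alpha$. Since $F$ is an isofibration, we can choose a terminal object over $1$, and a pullback $\Gamma.\sigma$ of $p$ along $v$ lying over the chosen pullback square of $A$. This gives a split full comprehension structure that $F$ preserves strictly. For $(*)$, lift $\theta$ to an isomorphism, which turns $E\to\Gamma$ into a local universe, and take $v=\id$.

\emph{Generic inputs.} We define the operations in the order of Definition~\ref{def:model}, each eliminator after its type former. The input of an operation over $\Gamma$ is a finite list of types and terms. Each entry lives over an iterated extension of $\Gamma$, formed from the earlier entries by operations already defined. The \emph{shape} of an input is the list of local universes of its types, and it is invariant under substitution.

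The inputs of a fixed shape form a representable presheaf on $G$. Indeed, the empty list is represented by $1$. Suppose that an initial segment is represented by $V$, and let $D\to V$ be the extension over which the next entry lives. If that entry is a term, it amounts to a section of a fibration $X\to D$. If it is a type whose local universe has base $V'$, it amounts to a section of the fibration $X=D\times V'\to D$. In both cases the longer list is represented by the internal product of $X$ along $D\to V$.

Every input is thus obtained from the generic input of its shape by a unique substitution. We define each operation on generic inputs and extend it by substitution. It is then strictly stable, and the conditions imposed on its output are preserved because they are stable under pullback. Since the operations of $A$ are strictly stable, $F$ preserves the operation as soon as it does so on generic inputs.

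\emph{Outputs.} It remains to lift, for each generic input, the output prescribed in $A$.
\begin{itemize}[itemsep=1pt]
\item For $\Sigma$ and $\Id$, the output in $A$ is a factorization of a given map (the composite of two projections, or a diagonal) as an anodyne map followed by a projection. Lift it as a solution of kind (1), and apply $(*)$. The resulting pairing or reflexivity map is anodyne, and so are all its substitution instances.
\item For the two eliminators, the output is therefore a solution of kind (2), and it lifts.
\item For $\Pi$, form the internal product in $G$. Its image is isomorphic to the $\Pi$-type of $A$, compatibly with evaluation. Apply $(*)$.
\item For $\ext$, the output is a filler of a square from $\Pi_\sigma(r)$ to the projection of $\Id_{\Pi(\sigma,\tau)}$. The map $\Pi_\sigma(r)$ is anodyne by (T6), so this is again a solution of kind (2).\qedhere
\end{itemize}
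\end{proof}

\subsection{Conclusion of the proof}

A model is \emph{contextual} if every object is uniquely of the form $1.\sigma_1.\cdots.\sigma_n$. A small category $G$ with a type structure has a \emph{contextual core} $cG$, whose objects are the lists $(\sigma_1,\dots,\sigma_n)$ and whose maps and operations are those of $G$. The strict morphism $cG\to G$ is fully faithful, and every strict morphism from a contextual model to $G$ factors uniquely through it. Let $\Cxl$ be the category of contextual models, and $\Cxl_+$ the full subcategory of those having at least one type.

\begin{proposition}\label{cxl}
The functor $L:\Cxl_+\to\LCC$ is a localization.
\end{proposition}

\begin{proof}
The terminal contextual model has one type in each context and one map between any two objects, so $L$ preserves it. We check the other hypothesis of Proposition~\ref{criterion}.

Given $A\in\Cxl_+$ and $C\to LA$, take $F:G\to A$ from Corollary~\ref{realize} and split it by Lemma~\ref{split}. For a morphism $A'\to A$ of $\Cxl_+$, give the $\pi$-tribe $G'=G\times_AA'$ the componentwise type structure. Then $cG'$ is the pullback of $cG\to A$ along $A'\to A$ in $\Cxl$. We claim that $cG'$ belongs to $\Cxl_+$, and that $i:cG'\to G'$ is a weak equivalence of $\pi$-tribes. The case $A'=A$ then gives $L(cG)\simeq C$ over $LA$. The general case, together with Corollary~\ref{realize}, shows that $cG\to A$ is $L$-carrable.

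The projection $G'\to A'$ is a submersion and inherits $(*)$ from $F$. Lifting the factorizations of Lemma~\ref{models}(i), we find that \emph{every map of $G'$ factors as an anodyne map followed by a projection}. Applied to $\id_1$, this shows that $cG'$ has a type. It also shows that every fibration of $G'$ is a retract, over its base, of a projection.

The functor $i$ preserves the terminal object, fibrations, their pullbacks and internal products. An anodyne map of $cG'$ lifts against the projections over its codomain, hence against all fibrations of $G'$ over its codomain, so it is anodyne in $G'$. Thus $i$ is a morphism. Finally, $\gamma i:cG'\to LG'$ is a cover because $\gamma$ is one: kind (3) follows from the factorization above, and kind (4) from the full faithfulness of $i$. Lemma~\ref{recognition}(ii) proves the claim.
\end{proof}

\begin{theorem}
The functors $\Comp\to\Trb\to\QCat$ are DK-equivalences. In particular, so is
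\[
\Ho_\infty:\Comp\to\QCat.
\]
\end{theorem}

\begin{proof}
For a model $A$, the natural morphism $cA\to A$ is an equivalence of categories and a weak equivalence. So $\Cxl\to\Comp$ is a DK-equivalence. By Theorem~\ref{tribes} and two-out-of-three, it suffices to show that $L:\Cxl\to\LCC$ is a localization.

Up to isomorphism, only one contextual model has no types. It is initial and receives no morphism from $\Cxl_+$, so $\Cxl$ is equivalent to the cone $\Cxl_+^{\triangleleft}$. Its image under $L$ is the one-point category $\ast$, which is initial in $\LCC$. Hence $L$ factors as
\[
\Cxl_+^{\triangleleft}\longrightarrow\LCC^{\triangleleft}\longrightarrow\LCC.
\]
The first functor is a localization by Proposition~\ref{cxl}, since a functor out of a cone consists of a functor on the base and a transformation to it from a constant functor. The second is left adjoint to the inclusion, and is the localization at the map from the cone point to $\ast$. That map is the image of the morphism from the initial model to the terminal one, so the composite is a localization.
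\end{proof}

\begin{remark}\label{variants}
The proof accommodates the other usual conventions for sums. If the pairing is required to be invertible, then in Lemma~\ref{split} one applies $(*)$ directly to the composite of the two projections. If sums are only required to exist, and are not chosen, they exist in $G'$ by the same lifting along $G'\to A'$. If a unit type is added, it is lifted as a nullary sum, with generic input over $1$. In that case $\Cxl=\Cxl_+$, and the argument with cones is not needed.
\end{remark}

\begin{thebibliography}{Che26b}

\bibitem[Boc21]{Boc21} R.~Bocquet, \emph{Strictification of weakly stable type-theoretic structures using generic contexts}, arXiv:2111.10862.

\bibitem[Bro73]{Bro73} K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. 186 (1973).

\bibitem[Che22]{Che22} E.~M. Cherradi, \emph{Interpreting type theory in a quasicategory: a Yoneda approach}, arXiv:2207.01967.

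\bibitem[Che25]{Che25} E.~M. Cherradi, \emph{Internal languages of locally cartesian closed $(\infty,1)$-categories}, arXiv:2509.03371.

\bibitem[Che26a]{Che26a} E.~M. Cherradi, \emph{A notion of semi-cubical tribe}, arXiv:2602.21083.

\bibitem[Che26b]{Che26b} E.~M. Cherradi, \emph{Flat functors in the context of fibration categories}, arXiv:2602.17347.

\bibitem[Cis19]{Cis19} D.-C. Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.

\bibitem[GG08]{GG08} N.~Gambino and R.~Garner, \emph{The identity type weak factorisation system}, Theoret. Comput. Sci. 409 (2008).

\bibitem[Hin24]{Hin24} V.~Hinich, \emph{Key lemma and universal localization}, arXiv:2410.19431.

\bibitem[Hof94]{Hof94} M.~Hofmann, \emph{On the interpretation of type theory in locally cartesian closed categories}, Computer Science Logic 1994, Lecture Notes in Comput. Sci. 933.

\bibitem[Joy17]{Joy17} A.~Joyal, \emph{Notes on clans and tribes}, arXiv:1710.10238.

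\bibitem[Kap17]{Kap17} K.~Kapulkin, \emph{Locally cartesian closed quasicategories from type theory}, J. Topol. 10 (2017).

\bibitem[KL18]{KL18} K.~Kapulkin and P.~L. Lumsdaine, \emph{The homotopy theory of type theories}, Adv. Math. 337 (2018).

\bibitem[KS19]{KS19} K.~Kapulkin and K.~Szumi{\l}o, \emph{Internal languages of finitely complete $(\infty,1)$-categories}, Selecta Math. 25 (2019).

\bibitem[LW15]{LW15} P.~L. Lumsdaine and M.~A. Warren, \emph{The local universes model: an overlooked coherence construction for dependent type theories}, ACM Trans. Comput. Log. 16 (2015).

\bibitem[Lur09]{Lur09} J.~Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem[Mar26]{Mar26} Y.~Maruyama, \emph{Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture}, arXiv:2612.00624.

\bibitem[NU25]{NU25} H.~K. Nguyen and T.~Uemura, \emph{$\infty$-type theories}, Higher Structures 9 (2025), 179--226.

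\bibitem[Pet26]{Pet26} M.~Petrowitsch, \emph{Homotopy type theory as the internal language of elementary $\infty$-toposes}, arXiv:2612.10708.

\bibitem[Shu15]{Shu15} M.~Shulman, \emph{Univalence for inverse diagrams and homotopy canonicity}, Math. Structures Comput. Sci. 25 (2015).

\end{thebibliography}
\end{document}
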